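\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assume}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\p{\partial}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cI{\mathcal I}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\iu{\mathrm i}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[The number of Turing patterns on random graphs]{The number of Turing patterns in the Swift--Hohenberg equation on dense and sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

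\begin{abstract}
The nonlocal Swift--Hohenberg equation (SHE) has a circle of steady states just above its Turing point. Medvedev and Pelinovsky showed that on an associated random graph, with $n$ vertices and degrees of order $d\gtrsim n^{2/3}$, this circle gives rise to between $4$ and $2n$ steady states. We find the limiting law of their number and of their positions. For a fixed small value of the control parameter $\gamma$, the phases of all nonzero steady states converge to the critical points of an explicit Gaussian process. For $1/d\ll\gamma\ll1$ there are eight nonzero steady states with limiting probability $\sqrt{17/5}-1\approx0.844$, and four otherwise. This probability depends neither on the graphon nor on the sparsity. We also describe the range $\gamma\lesssim 1/d$, down to the first bifurcation. The results hold when $\liminf d/\log n>c_*$ for an explicit constant $c_*$. The constant is sharp: below it, the number of steady states grows at least like a power of $n$.
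\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Large networks of coupled differential equations are often studied through a nonlocal equation in which the adjacency matrix is replaced by a graphon \cite{Med19}. The limiting equation may be more symmetric than the networks that it approximates. A pattern then belongs to a continuous family of translates, of which only finitely many are expected to survive on the network. How many survive, and where are they located? We answer these questions for the Turing bifurcation in the Swift--Hohenberg equation (SHE) on random graphs with a ring structure.

Let $S:\T\to[0,1]$ be an even measurable function on $\T=\R/\Z$. The Cayley graphon $W(x,y)=S(x-y)$ defines an operator $K$ with eigenvalues $\lambda_k=\lambda_{-k}$:
\[
(Kf)(x)=\int_\T S(x-y)f(y)\,dy,\qquad \lambda_k=\int_\T S(x)e^{-2\pi\iu kx}\,dx .
\]
The nonlocal SHE tuned to the eigenvalue $\lambda=\lambda_{k_0}$ is
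\begin{equation}\label{nshe}
\p_tu=-(K-\lambda)^2u+\gamma u-u^3 .
\end{equation}
For small $\gamma>0$ it has a circle of steady states
\begin{equation}\label{rolls}
U_{\gamma,\theta}(x)=2\sqrt{\gamma/3}\,\cos(2\pi k_0x-\theta)+O(\gamma^{3/2}),\qquad \theta\in\R/2\pi\Z .
\end{equation}
Our subject is the discrete SHE
\begin{equation}\label{rshe}
\dot u=-(\tilde L-\kappa)^2u+\gamma u-u^3,\qquad u\in\R^n .
\end{equation}
Here $\tilde L$ is the rescaled Laplacian of a $W$-random graph with $n$ vertices and degrees of order $d$, and $\kappa$ is the corresponding tuning parameter. We write $\cN_n(\gamma)$ for the number of all nonzero steady states of \eqref{rshe}.

Bramburger and Holzer \cite{BH23} introduced the graphon approach to this bifurcation. Medvedev and Pelinovsky \cite{MP24} derived an equation for the phase $\theta$. Their main result \cite[Theorem~5.1]{MP24} gives between $4$ and $2n$ steady states near \eqref{rolls} for $k_0=1$ and $d\gtrsim n^{2/3}$, and they describe four as the generic number. General persistence theorems for graphon equations cover steady states with invertible linearization \cite{BHW24} and saddle-node bifurcations \cite{BH25}. They do not count the states that remain of a symmetry orbit. The breakup of such orbits in finite random networks has also been observed for ring attractors in neuroscience \cite{Beiran21}.

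We prove the following, with high probability or in law as $n\to\infty$.
\begin{itemize}
\item For fixed small $\gamma$, the phases of the nonzero steady states converge to the critical points of a stationary Gaussian process $G_\gamma$, and the stable ones converge to its minima. In particular, $\cN_n(\gamma)$ has a limiting law (Theorem~\ref{thm.main}).
\item For $1/d\ll\gamma\ll1$, independently of $S$, $k_0$ and the sparsity,
\begin{equation}\label{universal}
\P(\cN_n=8)\to\sqrt{17/5}-1,\qquad \P(\cN_n=4)\to2-\sqrt{17/5}.
\end{equation}
For $\gamma\ll1/d$ the bifurcation diagram consists of two pitchforks. An explicit formula describes the crossover at $\gamma\asymp1/d$ (Theorem~\ref{thm.onset}).
\item These statements hold if $\liminf d/\log n>c_*$, with $c_*$ given in \eqref{cstar}. If $d\to\infty$ and $\limsup d/\log n<c_*$, then $\cN_n(\gamma)$ is at least a positive power of $n$ for every fixed $\gamma>0$ (Theorem~\ref{thm.sharp}).
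\end{itemize}

The main difficulty is a mismatch of scales. The random graph moves the pattern by order $d^{-1/2}$, but the potential that selects the phase has size only $(nd)^{-1/2}$. For logarithmic $d$, no finite expansion in $d^{-1/2}$ reaches that accuracy. We use a variational Lyapunov--Schmidt reduction (cf.~\cite{AM06}) and treat the reduced energy as a function of the independent edges. Its mean is almost independent of $\theta$ by symmetry, and its fluctuation is linearized by the Efron--Stein inequality. The pointwise bounds needed for this are obtained by adapting the leave-one-out method of \cite{AFWZ20} to a nonlinear equation.

The paper is arranged as follows. Section~\ref{sec.discrete} defines the graphs. Section~\ref{sec.continuum} reduces the continuum equation and studies $G_\gamma$, and Section~\ref{sec.Cayley} transfers the reduction to the averaged graph. The main theorems are stated and proved in Section~\ref{sec.random}, where Remark~\ref{rem.compare} compares them with \cite{MP24}. Section~\ref{sec.sparse} shows that $c_*$ is sharp, and Section~\ref{sec.discuss} lists what remains open. The probabilistic estimates are proved in two appendices.

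\section{Discretization}\label{sec.discrete}

We use the graphs of \cite{MP24}, without restricting the parity of $n$.

\subsection{The deterministic graphs}
For $i\in\Z/n\Z$, let $\Omega_i\subset\T$ be the arc of length $1/n$ centered at $i/n$. Set
\[
a_{ij}=n^2\int_{\Omega_i}\int_{\Omega_j}S(x-y)\,dx\,dy\quad(i\ne j),\qquad a_{ii}=0,\qquad A=(a_{ij}/n).
\]
The matrix $A$ is symmetric and circulant. Its eigenvalue on the $k$th Fourier mode is denoted by $\lambda_k^n$, and $\lambda^n=\lambda^n_{k_0}$.

We identify vectors in $\R^n$ with functions that are constant on each $\Omega_i$. Thus $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ always refer to $L^p(\T)$ and $L^2(\T)$, while $|f|=\sqrt n\,\|f\|_2$ is the Euclidean norm. Operator norms are written $\|\cdot\|_{p\to q}$.

\subsection{The random graphs}
Let $\alpha_n\in(0,1]$, $d=n\alpha_n$ and $p_{ij}=\alpha_na_{ij}$. Let $\eta_{ij}=\eta_{ji}$, $i<j$, be independent Bernoulli variables with means $p_{ij}$, and let $\eta_{ii}=0$. In \eqref{rshe} we take
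\[
(\tilde Lu)_i=\frac1d\sum_j\eta_{ij}(u_j-u_i),\qquad \kappa=\lambda^n-\lambda_0^n .
\]
With $H=((\eta_{ij}-p_{ij})/d)$, $h=H\mathbf 1$ and $\Delta=H-\diag(h)$, we have
\begin{equation}\label{split}
\tilde L-\kappa=A-\lambda^n+\Delta .
\end{equation}
The degree of the vertex $i$ is $\deg_i=d(\lambda_0^n+h_i)$. The following assumption is in force throughout.

\begin{assume}\label{ass}
The integer $k_0\ge1$ is such that $\lambda=\lambda_{k_0}\ne0$ and $\lambda_k\ne\lambda$ for $k\ne\pm k_0$. Moreover, $\alpha_n\to\alpha\in[0,1]$, and $\sigma:=S(1-\alpha S)$ is not zero almost everywhere.
\end{assume}

The condition on $\sigma$ fails only if $\alpha=1$ and $S\in\{0,1\}$ almost everywhere. Since $S\ge0$, we have $|\lambda|<\lambda_0$, and we can define
\begin{equation}\label{cstar}
\cI(x)=x\log\frac{x}{\lambda_0}-x+\lambda_0,\qquad c_*=\frac1{\cI(\lambda_0-\lambda)} .
\end{equation}

Below, $n$ is large and $C$ denotes constants independent of $n$. The phrase ``with high probability'' means with probability tending to one. The symbols $\Rightarrow$ and $O_\P$ denote convergence in law and boundedness in probability.

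\section{The continuum SHE}\label{sec.continuum}

\subsection{The reduced energy}
For $z\in\mathbb C$, let $v_z^\infty=2\operatorname{Re}(ze^{2\pi\iu k_0x})$, and let $\Pi^\infty$ be the orthogonal projection onto these functions. We write
\[
z=\sqrt s\,e^{-\iu\theta},\qquad \phi=2\pi k_0x-\theta,\qquad \ell_j=\lambda_{jk_0}-\lambda,
\]
so that $v_z^\infty=2\sqrt s\cos\phi$. It will be useful to have an auxiliary detuning $\nu$. For a small $\rho>0$, let
\[
\cP=\{\xi=(z,\gamma,\nu):\ |z|\le\rho,\ |\gamma|\le\rho^2,\ |\nu|\le\rho\}\subset\R^4 ,
\]
and consider the equation
\begin{equation}\label{LS}
(I-\Pi^\infty)\left[(K-\lambda-\nu)^2u-\gamma u+u^3\right]+\Pi^\infty u-v_z^\infty=0 .
\end{equation}
Its linearization at $u=0$, $\xi=0$ is $(K-\lambda)^2+\Pi^\infty$. This operator is injective and differs from $\lambda^2I$ by a compact operator, so it is invertible on $L^\infty$ and on $L^2$. The implicit function theorem gives a unique small solution $u^\infty(\xi)\in L^\infty$, smooth in $\xi\in\cP$. By uniqueness it is odd in $z$, and a rotation of $z$ translates it. Put
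\[
w^\infty=(K-\lambda-\nu)u^\infty,\qquad
F^\infty=\tfrac12\|w^\infty\|_2^2-\tfrac\gamma2\|u^\infty\|_2^2+\tfrac14\|u^\infty\|_4^4 .
\]

If a function $F$ on $\cP$ is even in $z$ and vanishes at $z=0$, we set
\[
\hat F(s,\theta,\gamma,\nu)=s^{-1}F(\sqrt s\,e^{-\iu\theta},\gamma,\nu),\qquad 0\le s\le\rho^2 .
\]
Then
\begin{equation}\label{hat}
\|\hat F\|_{C^k}\le C\|F\|_{C^{2k+2}} .
\end{equation}
Indeed, for even $f(r)$ the functions $(f(r)-f(0))/r^2=\int_0^1(1-t)f''(tr)\,dt$ and $f'(r)/r=\int_0^1f''(tr)\,dt$ are again even, and $\p_s=(2r)^{-1}\p_r$ for $s=r^2$. For the same reason $s^{-1/2}u^\infty$ is smooth up to $s=0$.

Since $(2\cos\phi)^3=6\cos\phi+2\cos3\phi$, equation \eqref{LS} yields
\begin{equation}\label{expand}
\begin{aligned}
s^{-1/2}u^\infty&=2\cos\phi-2s\ell_3^{-2}\cos3\phi+O_2,\\
s^{-1/2}w^\infty&=-2\nu\cos\phi-2s\ell_3^{-1}\cos3\phi+O_2,\\
\hat F^\infty&=\nu^2-\gamma+\tfrac32s+O(s^2).
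\end{aligned}
\end{equation}
Here $O_2$ is a smooth remainder of order $s^2+\gamma^2+\nu^2$, and $\hat F^\infty$ does not depend on $\theta$. We take $\rho$ so small that $\p_s^2(s\hat F^\infty)>2$. For $\nu=0$ and $0<\gamma<\rho^2$, the function $s\hat F^\infty$ then has exactly one critical point $s_\gamma=\gamma/3+O(\gamma^2)$ in $(0,\rho^2)$. The functions $U_{\gamma,\theta}=u^\infty(\sqrt{s_\gamma}\,e^{-\iu\theta},\gamma,0)$ are the steady states \eqref{rolls} of \eqref{nshe}, known from \cite{BH23,MP24}.

\subsection{The pinning potential}
Write $\nabla f(x,y)=f(x)-f(y)$, and let $\mathcal W$ be a white noise on $\T^2$. For $f,g\in L^\infty(\T)$ define the centered Gaussian variable
\begin{equation}\label{form}
\cB(f,g)=\frac1{\sqrt2}\int_{\T^2}\sqrt{\sigma(x-y)}\;\nabla f\,\nabla g\;d\mathcal W .
\end{equation}
We call $\nabla f\,\nabla g$ its kernel. The field $Z^\infty=\cB(u^\infty,w^\infty)$ on $\cP$ is smooth in mean square, so it has a smooth version by the Sobolev embedding. The \emph{pinning potential} is
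\begin{equation}\label{G}
G_\gamma(\theta)=\cB\big(U_{\gamma,\theta},(K-\lambda)U_{\gamma,\theta}\big)=s_\gamma\hat Z^\infty(s_\gamma,\theta,\gamma,0).
\end{equation}
It is stationary and $\pi$-periodic. With $T_j(\theta)=\cB(\cos\phi,\cos j\phi)$, the expansions \eqref{expand} give
\begin{equation}\label{Zexpand}
\hat Z^\infty=-4\nu T_1-4s\ell_3^{-1}T_3+O_2 .
\end{equation}

Let $N(G)$ be the number of critical points of $G$ on $\R/2\pi\Z$. We use two classical facts, Bulinskaya's lemma and Rice's formula \cite[Chapters~1 and~3]{AW09}. If $G$ is a smooth stationary centered Gaussian process on this circle and $\E G'(0)^2>0$, then almost surely all its critical points are nondegenerate, and
\begin{equation}\label{Rice}
\E N(G)=2\left(\E G''(0)^2/\E G'(0)^2\right)^{1/2}.
\end{equation}
In one-dimensional integrals against $\sigma(x)\,dx$ we abbreviate $t=\pi k_0x$.

\begin{lem}\label{lem.Gauss}
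{\rm(i)} For every $a\in\R$, the number $N(T_3-aT_1)$ is almost surely $4$ or $8$. It equals $8$ with probability
\[
P_8(a)=\sqrt{\frac{R(a)+16}{R(a)+4}}-1,\qquad
R(a)=\frac{\int_\T\sigma\sin^2t\,(\sin3t+a\sin t)^2\,dx}{\int_\T\sigma\sin^2t\,\sin^23t\,dx}.
\]
In particular, $P_8(0)=\sqrt{17/5}-1$.

{\rm(ii)} For all small $\gamma>0$ we have $\E G_\gamma'(0)^2>0$. Moreover, $N(G_\gamma)\to N(T_3)$ almost surely as $\gamma\to0$.
\end{lem}

\begin{proof}
On $\T^2$ put $t=\pi k_0(x-y)$ and $\psi=\pi k_0(x+y)-\theta$. Then $\nabla\cos j\phi=-2\sin j\psi\sin jt$, so the kernels of $T_1$ and $T_3$ are
\begin{equation}\label{kernels}
2\sin^2t\,(1-\cos2\psi)\qquad\text{and}\qquad 2\sin t\sin3t\,(\cos2\psi-\cos4\psi).
\end{equation}
Different harmonics in $\psi$ are orthogonal on each line $x-y=\mathrm{const}$. Hence, up to a constant, $T_3-aT_1$ is a sum of two independent stationary harmonics of frequencies $2$ and $4$, whose variances have ratio $R(a)$. Its derivative is a trigonometric polynomial of degree two in $2\theta$, with zero mean and almost surely simple zeros. It therefore has $4$ or $8$ zeros. By \eqref{Rice},
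\[
4+4P_8(a)=2\sqrt{\frac{2^4R(a)+4^4}{2^2R(a)+4^2}},
\]
which is (i). By \eqref{G} and \eqref{Zexpand}, $\gamma^{-2}G_\gamma\to-4T_3/(9\ell_3)$ in $C^2$, almost surely and in mean square. This gives (ii).
\end{proof}

One more random variable will appear:
\begin{equation}\label{zeta}
\zeta=\frac4\lambda\int_\T\sigma\sin^2t\,dx+\sqrt\alpha\,\big(T_1(0)+T_1(\pi/2)\big).
\end{equation}
By \eqref{kernels}, it is Gaussian with variance $8\alpha\int_\T\sigma\sin^4t\,dx$ and is independent of $(T_1',T_3')$. It is almost surely nonzero, and it is a constant in the sparse case $\alpha=0$.

\section{The discrete SHE on Cayley graphs}\label{sec.Cayley}

Let $v_z\in\R^n$ have the entries $v_z^\infty(i/n)$. Let $\Pi$ be the orthogonal projection onto these vectors and $Q=I-\Pi$. Note that $\|A\|_{1\to\infty}\le1$ and $\|\Pi\|_{1\to\infty}\le2$.

\begin{lem}\label{lem.Cayley}
There is $b_0>0$ such that $\|(A-\lambda^n)f\|_2\ge b_0\|f\|_2$ whenever $\Pi f=0$ and $n$ is large. If $\rho$ is small, then \eqref{LS} with $(A,\lambda^n,\Pi,v_z)$ in place of $(K,\lambda,\Pi^\infty,v_z^\infty)$ has a solution $u^0(\xi)\in\R^n$ such that, for every $m$,
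\[
u^0\to u^\infty,\qquad w^0:=(A-\lambda^n-\nu)u^0\to w^\infty\qquad\text{in }C^m(\cP;L^\infty).
\]
\end{lem}

\begin{proof}
Regard $A$ as the integral operator whose kernel $a(x,y)$ equals $a_{ij}$ on $\Omega_i\times\Omega_j$. Then
\[
\sup_x\int_\T|a(x,y)-S(x-y)|\,dy\le4\sup_{|t|\le2/n}\|S(\cdot+t)-S\|_1+\frac1n\to0 .
\]
So $A\to K$ in the operator norms of $L^\infty$ and $L^2$. Likewise $\Pi\to\Pi^\infty$, $v_z\to v_z^\infty$ and $\lambda_k^n\to\lambda_k$. The first claim now follows from the invertibility of $(K-\lambda)^2+\Pi^\infty$.

The left-hand side of \eqref{LS} is polynomial in $u$, $\xi$ and the data $(K,\lambda,\Pi^\infty,v_z^\infty)$. The implicit function theorem, with the data as additional parameters, gives $u^0\in L^\infty$ and the stated convergence. By the equation, $((\lambda^n+\nu)^2-\gamma)u^0+(u^0)^3$ is constant on each $\Omega_i$. For small $\rho$ this expression is strictly increasing in $u^0$, so $u^0\in\R^n$.
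\end{proof}

\section{The discrete SHE on $W$-random graphs}\label{sec.random}

In this section and in the appendices we assume that
\begin{equation}\label{above}
\liminf_{n\to\infty}d/\log n>c_* .
\end{equation}

\begin{thm}\label{thm.main}
Under Assumption~\ref{ass} and \eqref{above}, there is $\gamma_0>0$ such that the following holds for every fixed $\gamma\in(0,\gamma_0)$.
\begin{enumerate}
\item[(i)] With high probability, all nonzero steady states of \eqref{rshe} are hyperbolic. Half of them are asymptotically stable, and each of the others has exactly one unstable direction.
\item[(ii)] They can be written as $u_\theta$, with $\theta$ in a finite set $\Theta_n\subset\R/2\pi\Z$, so that $\max_{\theta\in\Theta_n}\|u_\theta-U_{\gamma,\theta}\|_2\to0$ in probability. If $d/\log n\to\infty$, the same holds in $\|\cdot\|_\infty$.
\item[(iii)] The stable and the unstable phases converge jointly in law, as point processes on the circle, to the local minima and the local maxima of $G_\gamma$. In particular,
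\[
\cN_n(\gamma)\Rightarrow N(G_\gamma),
\]
and the mean of the limit is given by \eqref{Rice}.
\end{enumerate}
\end{thm}

The second theorem lets $\gamma$ tend to zero at an arbitrary rate.

\begin{thm}\label{thm.onset}
Under Assumption~\ref{ass} and \eqref{above}, let $\gamma_n>0$, $\gamma_n\to0$ and $d\gamma_n\to\tau\in[0,\infty]$.
\begin{enumerate}
\item[(i)] If $\tau>0$, then with high probability $\cN_n(\gamma_n)\in\{4,8\}$ and the conclusion of Theorem~\ref{thm.main}(i) holds. Moreover,
\[
\P(\cN_n(\gamma_n)=8)\to\E\,P_8(3\ell_3\zeta/\tau).
\]
For $\tau=\infty$ the limit is $\sqrt{17/5}-1$.
\item[(ii)] Let $\tau=0$, and let $\gamma'\le\gamma''$ be the two smallest eigenvalues of $(\tilde L-\kappa)^2$. Then $\gamma''=O_\P(d^{-2})$. With high probability $\gamma'<\gamma''$ and, simultaneously for all $\gamma\in(0,\gamma_n]$,
\[
\cN_n(\gamma)=\begin{cases}0,&\gamma\le\gamma',\\ 2,&\gamma'<\gamma\le\gamma'',\\ 4,&\gamma>\gamma''.\end{cases}
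\]
The pair born at $\gamma'$ is asymptotically stable, and the pair born at $\gamma''$ has one unstable direction.
\end{enumerate}
\end{thm}

\subsection{A global reduction}
We have $\E e^{t\deg_i}\le\exp(d\lambda_0^n(e^t-1))$. By Chernoff's bound, the probability that $\deg_i/d$ lies beyond a given $x>0$, as seen from $\lambda_0$, is at most $\exp(-d(\cI(x)+o(1)))$. Also $h_i\ge-1$, and $\cI(x)\to\infty$ as $x\to\infty$. So \eqref{above} and a union bound give a compact interval $J$, with $0$ in its interior and $-\lambda\notin J$, such that with high probability
\begin{equation}\label{degrees}
h_i\in J\quad\text{for all }i .
\end{equation}
Fix a smooth bounded function $\chi$ with $0\le\chi'\le1$, $\chi(t)=t$ on $J$ and $\inf|\lambda+\chi|>0$.

We now allow $\eta$ to be any symmetric array with entries in $[0,1]$ and zero diagonal. Define $H$ and $h$ as before, and put
\[
X=\diag(\chi(h_i)),\qquad M=A-\lambda^n+H-X,\qquad M_\nu=M-\nu .
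\]
By \eqref{split}, $M=\tilde L-\kappa$ on the event \eqref{degrees}. We call $\eta$ \emph{admissible} if
\begin{equation}\label{admissible}
\|H\|_{2\to2}\le C_0d^{-1/2},\qquad \|H\|_{\infty\to\infty}\le C_0 .
\end{equation}
Admissible arrays form a convex set that contains $p=(p_{ij})$. On this set $M$ is uniformly bounded on $L^2$ and on $L^\infty$, and $\|h\|_2\le C_0d^{-1/2}$.

The random graph is admissible with probability $1-O(n^{-5})$ if $C_0$ is large. The second bound in \eqref{admissible} follows from the Chernoff bound above. The first is \cite[Theorem~5.2]{LR15}, which states that if $n\max p_{ij}\le d$ and $d\ge c\log n$ with $c>0$, then for every $r>0$ the spectral norm of $(\eta_{ij}-p_{ij})$ is at most $C(r,c)\sqrt d$ with probability at least $1-n^{-r}$.

For admissible $\eta$ we use the identity
\[
M=\frac{\lambda^n+X}{\lambda^n}\,(A-\lambda^n)+H-\frac{XA}{\lambda^n}.
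\]
The last two terms are $O(d^{-1/2})$ on $L^2$, because $\|XAf\|_2\le\|h\|_2\|Af\|_\infty\le\|h\|_2\|f\|_2$. By Lemma~\ref{lem.Cayley} there is $b>0$ such that, for large $n$,
\begin{equation}\label{gap}
\inf|\lambda^n+\chi|\ge3b,\qquad \|Mf\|_2\ge3b\|f\|_2\quad\text{if }\Pi f=0 .
\end{equation}
We take $\rho\le b$. Then, for all $\xi\in\cP$,
\begin{equation}\label{coercive}
(\lambda^n+\nu+\chi)^2-\gamma\ge b^2,\qquad
\langle f,(M_\nu^2-\gamma)f\rangle\ge b^2\|f\|_2^2\quad\text{if }\Pi f=0 .
\end{equation}
Hence the energy
\[
\cE(u)=\tfrac12\|M_\nu u\|_2^2-\tfrac\gamma2\|u\|_2^2+\tfrac14\|u\|_4^4
\]
is uniformly convex on the whole affine space $\{\Pi u=v_z\}$. Let $u=u(\xi;\eta)$ be its unique critical point there, and put
\[
w=M_\nu u,\qquad F=\cE(u).
\]
These functions are smooth in $(\xi,\eta)$, and $u$ is odd in $z$. For $\eta=p$ we recover $u^0$ and $w^0$.

Suppose that the graph is admissible and satisfies \eqref{degrees}, and let $\nu=0$ and $0<\gamma<\rho^2$. Then \eqref{rshe} is the gradient flow of $\cE$. Every steady state satisfies $\|u\|_2^4\le\|u\|_4^4\le\gamma\|u\|_2^2$, so its projection is $v_z$ with $|z|^2\le\gamma/2$. Thus the nonzero steady states in all of $\R^n$ correspond bijectively to the critical points of $F(\cdot,\gamma,0)$ in $0<|z|<\rho$. The Hessian of $\cE$ is positive on $\ker\Pi$, and its Schur complement is the Hessian of $F$. The correspondence therefore preserves the Morse index and the nullity.

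The next lemma contains the probabilistic part of the argument. It is proved in Appendix~\ref{sec.clt}.

\begin{lem}\label{lem.key}
With high probability, $M$ has exactly two eigenvalues $\mu\pm\delta$ in $(-3b,3b)$, counted with multiplicity, and both are $O_\P(1/d)$. For every $k$,
\[
\big(\hat F,\ \sqrt{nd}\,\p_\theta\hat F,\ d\mu\big)\Rightarrow\big(\hat F^\infty,\ \p_\theta\hat Z^\infty,\ \zeta\big)\qquad\text{in }C^k\times C^k\times\R .
\]
\end{lem}

\subsection{Proofs of the theorems}
By Skorokhod's theorem we may realize the graphs on one probability space so that, almost surely, the convergence in Lemma~\ref{lem.key} holds with $k=3$, $d\delta^2\to0$, and the events of high probability above occur for all large $n$. We argue with one such realization and write
\[
\Phi(s,\theta,\gamma)=s\hat F(s,\theta,\gamma,0),\qquad Y_n=\sqrt{nd}\,\p_\theta\hat F .
\]
For large $n$ we have $\p_s^2\Phi>2$.

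\begin{proof}[Proof of Theorem~\ref{thm.main}]
Choose $\gamma_0\le\rho^2$ so that Lemma~\ref{lem.Gauss}(ii) applies on $(0,\gamma_0)$. For each $\theta$, the equation $\p_s\Phi=0$ has a unique root $s_n(\theta)$, and $s_n\to s_\gamma$ in $C^1$. The nonzero steady states correspond, with the same index and nullity, to the critical points of $V(\theta)=\Phi(s_n(\theta),\theta,\gamma)$. Now
\begin{equation}\label{Vprime}
\sqrt{nd}\,V'(\theta)=s_n(\theta)\,Y_n(s_n(\theta),\theta,\gamma,0),
\end{equation}
and the right-hand side converges to $G_\gamma'$ in $C^1$. The zeros of $G_\gamma'$ are almost surely simple. So for large $n$ the function $V'$ has exactly one zero near each of them, with the same sign of the derivative, and no other zeros. Minima and maxima alternate on the circle. This proves (i) and (iii).

The steady state with phase $\theta$ is $u_\theta=u(\sqrt{s_n(\theta)}\,e^{-\iu\theta},\gamma,0)$. Part (ii) follows from $s_n\to s_\gamma$, Lemma~\ref{lem.Cayley} and Lemma~\ref{lem.sup}.
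\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.onset}]
The quadratic part of $F$ at $z=0$ is given by
\begin{equation}\label{quadratic}
\hat F(0,\theta,\gamma,\nu)=\tfrac12\min\{\langle f,(M_\nu^2-\gamma)f\rangle:\ \Pi f=v_z\},\qquad z=e^{-\iu\theta}.
\end{equation}
The matrix $(M-\mu)^2-\delta^2$ vanishes on the plane spanned by the eigenvectors of $M$ for $\mu\pm\delta$. By \eqref{gap}, $\Pi$ is injective on this plane. So for $(\gamma,\nu)=(\delta^2,\mu)$ the plane contains a critical point of the convex problem \eqref{quadratic}, and the minimum is zero. We obtain the exact identities
\begin{equation}\label{anchor}
\hat F(0,\theta,\delta^2,\mu)=0,\qquad Y_n(0,\theta,\delta^2,\mu)=0\qquad\text{for all }\theta .
\end{equation}
This is the reason for introducing $\nu$. We apply the mean value theorem between $(0,\theta,\delta^2,\mu)$ and $(s,\theta,\gamma,0)$, and read off the limits of the derivatives from \eqref{expand} and \eqref{Zexpand}. Uniformly in $\theta$ and in $s,\gamma\in[0,\gamma_n]$,
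\begin{align}
\p_s\Phi(s,\theta,\gamma)&=3s-\gamma+o(\gamma_n+1/d),\label{radial}\\
Y_n(s,\theta,\gamma,0)&=4\mu T_1'(\theta)-4s\ell_3^{-1}T_3'(\theta)+o(\gamma_n+1/d).\label{angular}
\end{align}
The same argument shows that \eqref{angular} may be differentiated once in $\theta$. In this range we also have $\p_s^2\Phi=3+o(1)$ and $\p_sY_n=O(1)$.

(i) Let $\tau>0$ and $\gamma=\gamma_n$. The errors in \eqref{radial} and \eqref{angular} are $o(\gamma_n)$. Hence $s_n(\theta)=\gamma_n/3+o(\gamma_n)$, and
\[
s_n'=-\frac{Y_n+s_n\p_sY_n}{\sqrt{nd}\;\p_s^2\Phi}=o(\gamma_n).
\]
It follows that
\[
\gamma_n^{-1}Y_n(s_n(\theta),\theta,\gamma_n,0)\to-\frac4{3\ell_3}\Big(T_3-\frac{3\ell_3\zeta}{\tau}\,T_1\Big)'\qquad\text{in }C^1 .
\]
Since $\zeta$ is independent of $(T_1',T_3')$, Lemma~\ref{lem.Gauss}(i) applies conditionally on $\zeta$. We conclude from \eqref{Vprime} as in the previous proof.

(ii) We have $\{\gamma',\gamma''\}=\{(\mu\pm\delta)^2\}$, so $\gamma''=O_\P(d^{-2})$. Increasing $\gamma_n$ if necessary, we may assume $\gamma_n\ge d^{-3/2}$, and hence $\gamma''<\gamma_n$ with high probability.

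By \eqref{angular}, $dY_n\to4\zeta T_1'$ in $C^1$ as a function of $\theta$, uniformly in $s,\gamma\in[0,\gamma_n]$. The limit is a nonzero harmonic of frequency $2$. For each $\gamma$, the zero set of $Y_n$ therefore consists of four smooth curves $\theta=\theta_k(s)$, $0\le s\le\gamma_n$. On each of them $\p_\theta Y_n$ has a fixed sign, $\theta_k'=-\p_sY_n/\p_\theta Y_n=O(d)$, and $\p_s\p_\theta\Phi=(nd)^{-1/2}s\,\p_sY_n=O(\gamma_n)$. Thus
\begin{equation}\label{monotone}
\frac{d}{ds}\,\p_s\Phi(s,\theta_k(s),\gamma)=3+o(1).
\end{equation}
By \eqref{quadratic}, $\p_s\Phi(0,\theta,0)\ge0$. Since $\p_\gamma\p_s\Phi=-1+o(1)$, this gives $\p_s\Phi>0$ at $s=\gamma_n$. So the $k$th curve carries exactly one nonzero steady state if $\hat F(0,\theta_k(0),\gamma,0)<0$, and none otherwise.

For $\nu=0$, formula \eqref{quadratic} defines a quadratic form in $z$ with the same index and nullity as $M^2-\gamma$. Its critical points on the unit circle are the four points $\theta_k(0)$. Its two eigenvalues are therefore distinct for every $\gamma\in[0,\gamma_n]$, which excludes $\gamma'=\gamma''$. The form is negative at its two minima exactly when $\gamma>\gamma'$, and at its two maxima exactly when $\gamma>\gamma''$. This gives the count.

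Finally, \eqref{monotone} is the Schur complement of $\p_\theta^2\Phi$ in the Hessian of $\Phi$. The steady states are thus nondegenerate, of index $0$ on the curves that start at the minima and of index $1$ on the other two.
\end{proof}

\begin{rem}\label{rem.compare}
Theorem~\ref{thm.main} replaces the bounds $4$ and $2n$ of \cite[Theorem~5.1]{MP24} by a limit law. It also accounts for all steady states, allows any $k_0$, and lowers the degree from $n^{2/3}$ to the threshold $c_*\log n$.

In \cite[Remark~5.5]{MP24} the count four is obtained by letting the linear symmetry-breaking term of the normal form dominate. Theorem~\ref{thm.onset} shows that on large graphs this requires $\gamma\ll1/d$. The reason is that $A-\lambda^n$ annihilates the critical modes, so that $\Pi(\tilde L-\kappa)^2\Pi=\Pi\Delta^2\Pi$ has no term linear in $\Delta$. For $\gamma\gg1/d$ the pinning comes instead from the random coupling $T_3$ of the first and third harmonics. By \eqref{kernels}, it contains the frequencies $2$ and $4$ with equal variance for every $S$, which explains why \eqref{universal} is universal.
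\end{rem}

\section{The discrete SHE below the sparsity threshold}\label{sec.sparse}

Turing modes on heterogeneous networks tend to localize at vertices of a particular degree, as Nakao and Mikhailov observed \cite{NM10}. Here that degree is $(\lambda_0-\lambda)d$, and such vertices appear exactly at the threshold \eqref{cstar}.

\begin{thm}\label{thm.sharp}
Under Assumption~\ref{ass}, suppose that $d\to\infty$ and $c:=\limsup d/\log n<c_*$. Then for all fixed $\gamma>0$ and $\varepsilon>0$, with high probability
\[
\cN_n(\gamma)\ge n^{1-c/c_*-\varepsilon}.
\]
\end{thm}

\begin{proof}
In this proof $M=\tilde L-\kappa$. Let $I_i$ be the indicator of the event $|\deg_i/d-\lambda_0+\lambda|<\sqrt\gamma/2$, and let $\Sigma=\sum_iI_i$. If $I_i=1$ and $n$ is large, then
\[
(M^2)_{ii}=(\deg_i/d-\lambda_0^n+\lambda^n)^2+\deg_i/d^2\le\gamma/2 .
\]
Let $P$ be the spectral projection of $M^2$ for the interval $[0,\gamma)$. Since $\gamma(1-P_{ii})\le(M^2)_{ii}$, we get $\operatorname{rank}P=\operatorname{tr}P\ge\Sigma/2$.

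The energy of \eqref{rshe} is even and coercive, and it is negative on a small sphere in the range of $P$. Clark's theorem \cite[Theorem~9.1]{Rab86} states that an even $C^1$ functional which vanishes at $0$, is bounded below, satisfies the Palais--Smale condition and is negative on a centered sphere of a $j$-dimensional subspace has at least $j$ pairs of nonzero critical points. Hence $\cN_n(\gamma)\ge\Sigma$.

Since $\alpha_n\to0$, we have $d^{-1}\log\E e^{t\deg_i}\to\lambda_0(e^t-1)$ for all $t\in\R$. The limit is smooth and has Legendre transform $\cI$. The lower bound in the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ98} gives $\E I_i\ge\exp(-d(1/c_*+o(1)))$. All $I_i$ have the same law, so $\E\Sigma\ge n^{1-c/c_*-o(1)}$.

For $i\ne j$, the variables $I_i$ and $I_j$ are independent given $\eta_{ij}$. Therefore
\[
|\Cov(I_i,I_j)|\le|\Cov(I_i,\eta_{ij})|\le\E[I_i(\eta_{ij}+p_{ij})].
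\]
As $\deg_i\le Cd$ when $I_i=1$, summation gives $\Var\Sigma\le Cd\,\E\Sigma$. Chebyshev's inequality completes the proof.
\end{proof}

\begin{ex}
The small-world graphon has $S=1-p_0$ for $|x|\le r_0$ and $S=p_0$ elsewhere. Let $p_0\in(0,1)$, $p_0\neq1/2$ and $r_0\in(0,1/2)$. Then
\[
\lambda_0=2r_0(1-2p_0)+p_0,\qquad \lambda_k=\frac{(1-2p_0)\sin(2\pi kr_0)}{\pi k}\quad(k\ne0).
\]
Since $|\sin ky|<k\sin y$ for $0<y<\pi$ and $k\ge2$, Assumption~\ref{ass} holds with $k_0=1$ and any $\alpha$. For the values $p_0=0.1$ and $r_0=0.2$ used in \cite{MP24}, formula \eqref{cstar} gives $c_*\approx11.2$. The transition from boundedly many to polynomially many steady states thus occurs at a mean degree of about $4.7\log n$.
\end{ex}

\section{Discussion}\label{sec.discuss}

Above the sparsity threshold, the single bifurcation of the continuum model is spread over two scales. Two pitchforks occur at $\gamma\asymp d^{-2}$. At $\gamma\asymp d^{-1}$ four more states may appear, and their probability tends to $\sqrt{17/5}-1$ as $d\gamma\to\infty$. By Lemma~\ref{lem.Gauss}(ii), this agrees with the limit $\gamma\to0$ of the law in Theorem~\ref{thm.main}.

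Several questions are not settled here. We give no rate for the convergence in law, and we do not treat the window $d\sim c_*\log n$. Theorem~\ref{thm.sharp} does not say how many of its steady states are stable. Finally, the proofs use the gradient structure and the monotonicity of $u^3$. A quadratic term, as in \cite{BH23}, would couple the first harmonic to the second, and we expect it to change the law \eqref{universal}.

\appendix

\section{Pointwise bounds}\label{sec.sup}

Fix $\xi\in\cP$ and an admissible $\eta$. Let $\p^\beta$ be a derivative in the four real coordinates of $\xi$. The vector $f=\p^\beta u$ satisfies
\begin{equation}\label{jet}
Q\left[(M_\nu^2-\gamma+q)f-g\right]=0,\qquad \Pi f=\p^\beta v_z .
\end{equation}
For $\beta=0$ we have $q=u^2$ and $g=0$. For $\beta\ne0$ we have $q=3u^2$, and $g$ is a fixed linear combination of terms $\p^{\beta_1}u$, $M_\nu\p^{\beta_1}u$ and $\p^{\beta_1}u\,\p^{\beta_2}u\,\p^{\beta_3}u$ with all $|\beta_j|<|\beta|$.

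We say that $\eta$ is \emph{$(m,B)$-regular} at $\xi$ if it is admissible and $\|\p^\beta u\|_\infty\le B$ for all $|\beta|<m$. For $m=0$ this means admissible. Constants below may depend on $m$ and $B$, but not on $n$, $\xi$ or $\eta$.

\begin{lem}\label{lem.det}
Let $\eta$ be $(m,B)$-regular at $\xi$, and let $f=\p^\beta u$ with $|\beta|=m$.
\begin{enumerate}
\item[(i)] We have $\|f\|_2\le C$ and $\|f\|_\infty\le C(1+\|Hf\|_\infty+\|HM_\nu f\|_\infty)$.
\item[(ii)] Let primes refer to a second admissible array $\eta'$, and suppose that $|(M-M')y|\le\omega\|y\|_\infty$ for all $y\in\R^n$. Suppose also that either $\eta'$ is $(m,B)$-regular at $\xi$, or $\omega=O(1)$. Then
\[
|f-f'|+|M_\nu f-M_\nu'f'|\le C\omega(1+\|f\|_\infty).
\]
In the second case, $\eta'$ is $(m,B')$-regular at $\xi$ with $B'$ independent of $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $m=0$, then $\cE(u)\le\cE(v_z)\le C$ gives $\|u\|_4\le C$. If $m\ge1$, we test \eqref{jet} with $Qf$ and use \eqref{coercive} and $q\ge0$ to get
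\begin{equation}\label{L2}
\|f\|_2\le C(1+\|q\|_\infty+\|g\|_\infty),
\end{equation}
with $C$ independent of $B$. In both cases $\|f\|_2+\|qf\|_1+\|g\|_\infty\le C$.

Write $M_\nu=A+H-D$ with the diagonal matrix $D=\lambda^n+\nu+X$. Then \eqref{jet} becomes
\begin{equation}\label{pointwise}
(D^2-\gamma+q)f=D(A+H)f-(A+H)M_\nu f+g+\Pi\left[(M_\nu^2-\gamma+q)f-g\right].
\end{equation}
The diagonal factor on the left is at least $b^2$, and $A$ and $\Pi$ are bounded from $L^1$ to $L^\infty$. This proves (i).

(ii) We use induction on $m$. If $\omega=O(1)$, the estimates of lower order and the inequality $\|\cdot\|_\infty\le|\cdot|$ show that $\eta'$ is $(m,B')$-regular. So we may assume that both arrays are regular. The vector
\[
y=(M_\nu^2-M_\nu'^{\,2})f=(M-M')M_\nu f+M_\nu'(M-M')f
\]
satisfies $|y|\le C\omega\|f\|_\infty$. For $m=0$, subtracting the two equations gives
\[
Q\left[(M_\nu'^{\,2}-\gamma)(u-u')+u^3-u'^{\,3}\right]=-Qy .
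\]
For $m\ge1$ it gives
\[
Q(M_\nu'^{\,2}-\gamma+q')(f-f')=Q\left[g-g'-(q-q')f-y\right],
\]
where $|g-g'|+|q-q'|\le C\omega$ by the induction hypothesis. Test either equation with $f-f'\in\ker\Pi$. By \eqref{coercive}, the monotonicity of the cube and $q'\ge0$, we obtain the bound on $|f-f'|$. The other bound follows from $M_\nu f-M_\nu'f'=(M-M')f+M_\nu'(f-f')$.
\end{proof}

\begin{lem}\label{lem.sup}
For every $m$ there is $B$ such that, with probability $1-O(n^{-5})$, the random graph is $(m,B)$-regular at every $\xi\in\cP$. For every array with this property,
\begin{equation}\label{close}
\|\p^\beta(u-u^0)\|_2+\|\p^\beta(w-w^0)\|_2\le Cd^{-1/2},\qquad|\beta|<m,\quad\xi\in\cP .
\end{equation}
If $d/\log n\to\infty$, then also $\sup_\cP\|u-u^0\|_\infty\to0$ in probability.
\end{lem}

\begin{proof}
We start with a bound for one row of $H$. For deterministic $y\in\R^n$ and $\varepsilon,t>0$,
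\begin{equation}\label{row}
\P\big(|(Hy)_i|>\varepsilon\|y\|_\infty+te^t\|y\|_2\big)\le2e^{-t\varepsilon d}.
\end{equation}
Indeed, if $\|y\|_\infty=1$, then $\E e^{\pm td(Hy)_i}\le\exp(t^2e^t\sum_jp_{ij}y_j^2)\le\exp(dt^2e^t\|y\|_2)$, and Markov's inequality applies.

By \eqref{L2}, the inequality $\|f\|_\infty\le\sqrt n\|f\|_2$ and induction, every derivative of $u$ is bounded by a fixed power of $n$ on admissible arrays. It is therefore enough to prove regularity on a grid in $\cP$ with polynomially many points. So it suffices to show that for all $m$ and $r$ there is $B$ such that, for each fixed $\xi$,
\[
\P(\eta\text{ is admissible but not $(m,B)$-regular at }\xi)\le Cn^{-r}.
\]
This is trivial for $m=0$, and we pass from $m$ to $m+1$.

Let $\eta$ be $(m,B)$-regular and $f=\p^\beta u$ with $|\beta|=m$. Let $\eta^{(i)}$ be obtained by replacing $\eta_{ij}$ with $p_{ij}$ for all $j$. This sets the $i$th row and column of $H$ to zero, so $\eta^{(i)}$ is admissible. For $j\ne i$ it changes $h_j$ by $H_{ij}$, and $\sum_jH_{ij}^2\le\|H\|_{2\to2}^2$. Hence
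\[
|(M-M^{(i)})y|\le\big(\|H\|_{\infty\to\infty}+\sup|\chi|+2\|H\|_{2\to2}\big)\|y\|_\infty\le C\|y\|_\infty .
\]
Let $y$ be $f$ or $M_\nu f$, and let $y^{(i)}$ be the corresponding vector for $\eta^{(i)}$. By Lemma~\ref{lem.det},
\[
|y-y^{(i)}|+\|y^{(i)}\|_\infty\le C(1+\|f\|_\infty),\qquad\|y^{(i)}\|_2\le C .
\]
If we define $y^{(i)}=0$ whenever $\eta^{(i)}$ is not admissible, then $y^{(i)}$ is independent of the $i$th row of $H$. We apply \eqref{row} to it and use $|(Hy)_i|\le|(Hy^{(i)})_i|+\|H\|_{2\to2}|y-y^{(i)}|$. Outside an event of probability at most $4ne^{-t\varepsilon d}$,
\begin{equation}\label{loo}
\|Hf\|_\infty+\|HM_\nu f\|_\infty\le C(\varepsilon+d^{-1/2})(1+\|f\|_\infty)+Cte^t ,
\end{equation}
with $C$ independent of $\varepsilon$ and $t$. Choose $\varepsilon$ so small that the term with $\|f\|_\infty$ can be absorbed in Lemma~\ref{lem.det}(i). Then choose a constant $t$ so large that $ne^{-t\varepsilon d}\le n^{-r}$, which is possible by \eqref{above}. This bounds $\|f\|_\infty$ and completes the induction.

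To prove \eqref{close}, apply Lemma~\ref{lem.det}(ii) with $\eta'=p$ and $\omega=2C_0\sqrt{n/d}$. The array $p$ is regular by Lemma~\ref{lem.Cayley}.

Finally, let $d/\log n\to\infty$. Then $e^{-t\varepsilon d}$ is smaller than every power of $n$ for arbitrarily small fixed $\varepsilon$ and $t$. By \eqref{row}, \eqref{loo} and the grid argument,
\[
\|h\|_\infty+\sup_\cP\big(\|Hu\|_\infty+\|Hw\|_\infty\big)\to0\quad\text{in probability}.
\]
Compare \eqref{pointwise} for $u$ and for $u^0$. The terms containing $A$ or $\Pi$ are uniformly close by \eqref{close}. Thus $(D^2-\gamma)(u-u^0)+u^3-(u^0)^3\to0$ uniformly, in probability. This vector dominates $b^2(u-u^0)$ entrywise in absolute value, which proves the last claim.
\end{proof}

\section{A central limit theorem for the reduced energy}\label{sec.clt}

\begin{proof}[Proof of Lemma~\ref{lem.key}]
Let $m=2k+8$. Let $\cG$ be the set of graphs of which some cyclic shift is $(m+1,B)$-regular on $\cP$, with $B$ from Lemma~\ref{lem.sup}. A cyclic shift of the vertices corresponds to a rotation of $z$. Hence every graph in $\cG$ is itself regular with a larger constant. The set $\cG$ is shift invariant, and $\P(\cG^c)=O(n^{-5})$. By \eqref{close} and Lemma~\ref{lem.Cayley}, $F\to F^\infty$ in $C^m$ uniformly on $\cG$. With \eqref{hat}, this gives the convergence of $\hat F$.

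\smallskip
\emph{Step 1: the linear statistic.} Put
\[
\cB_n(f,g)=\sqrt{nd}\,\langle f,\Delta g\rangle=-\frac1{\sqrt{nd}}\sum_{i<j}(\eta_{ij}-p_{ij})(f_i-f_j)(g_i-g_j).
\]
Then
\begin{equation}\label{Bn}
\E\,\cB_n(f,g)^2\le8\|f\|_\infty^2\|g\|_\infty^2 .
\end{equation}
The summands are independent and uniformly small for bounded $f$ and $g$, and $\Var\eta_{ij}/(nd)=n^{-2}a_{ij}(1-\alpha_na_{ij})$. By Lindeberg's theorem, $\cB_n$ converges in law to the form \eqref{form}, jointly for finitely many uniformly convergent arguments. By \eqref{Bn}, the field $Z_n=\cB_n(u^0,w^0)$ has bounded second moments in every Sobolev space on $\cP$. It is therefore tight, and $Z_n\Rightarrow Z^\infty$ in $C^m(\cP)$.

\smallskip
\emph{Step 2: the fluctuation of the remainder.} Let $\cR=F-(nd)^{-1/2}Z_n$ on $\cG$ and $\cR=0$ elsewhere. Then $\|\cR\|_{C^m}\le C$. We claim that
\begin{equation}\label{variance}
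\Var\p^\beta\cR(\xi)\le\frac{C}{nd^2},\qquad|\beta|\le m,\quad\xi\in\cP .
\end{equation}
For $e=\{i,j\}$, let $\eta^{e,t}$ be $\eta$ with $\eta_e$ replaced by $t$. The Efron--Stein inequality \cite[Theorem~3.1]{BLM13} states that
\begin{equation}\label{ES}
\Var\p^\beta\cR\le\sum_ep_e(1-p_e)\,\E\big[\p^\beta\cR(\eta^{e,1})-\p^\beta\cR(\eta^{e,0})\big]^2 .
\end{equation}
For $t\in\{0,1\}$ we have $p_e(1-p_e)\P(\eta^{e,t}\notin\cG)\le\P(\cG^c)$. So the cases in which one of the two graphs is outside $\cG$ contribute $O(n^{-3})$. This is consistent with \eqref{variance}, because $d\le n$.

Suppose that both graphs are in $\cG$. Then $\eta^{e,t}$ is admissible for all $t\in[0,1]$. Since $u$ is a critical point under a constraint that does not involve $\eta$,
\[
\frac{\p F}{\p\eta_e}=\Big\langle w,\frac{\p M}{\p\eta_e}u\Big\rangle
=\frac1{nd}\big[u_iw_j+u_jw_i-\chi'(h_i)u_iw_i-\chi'(h_j)u_jw_j\big].
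\]
The derivative of $(nd)^{-1/2}Z_n$ is the same expression with $u^0$, $w^0$ and $1$ in place of $u$, $w$ and $\chi'$. By Lemma~\ref{lem.det}(ii) with $\omega=C/d$, the entries of $u$, $w$ and their derivatives up to order $m$ change by $O(1/d)$ as $t$ runs from $0$ to $1$. Also $|\chi'(h_i)-1|\le C|h_i|$. Therefore
\[
\big|\p^\beta\cR(\eta^{e,1})-\p^\beta\cR(\eta^{e,0})\big|\le\frac C{nd}\big(\varrho_i+\varrho_j\big)(\eta^{e,0}),
\]
where
\[
\varrho_i=\frac1d+|h_i|+\sum_{|\beta'|\le m}\Big(|\p^{\beta'}(u-u^0)_i|+|\p^{\beta'}(w-w^0)_i|\Big).
\]
On $\cG$ we have $\|\varrho\|_2^2\le C/d$ by \eqref{close}. Moreover, $(1-p_e)\E\,\varphi(\eta^{e,0})\le\E\,\varphi(\eta)$ for every $\varphi\ge0$. So the remaining part of \eqref{ES} is at most
\[
\frac{C\alpha_n}{(nd)^2}\;\E\Big[\mathbf 1_\cG\sum_{i,j}(\varrho_i^2+\varrho_j^2)\Big]\le\frac{C\alpha_n}{d^3}=\frac C{nd^2}.
\]
This proves \eqref{variance}. Integrating it over $\cP$ and using the embedding $H^m\subset C^{m-3}$ in dimension four, we get
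\begin{equation}\label{fluct}
\sqrt{nd}\,\|\cR-\E\cR\|_{C^{m-3}}=O_\P(d^{-1/2}).
\end{equation}

\smallskip
\emph{Step 3: the mean of the remainder.} The law of the graph and the set $\cG$ are shift invariant. Hence $\E\hat\cR$ has period $2\pi k_0/n$ in $\theta$. A function $f$ of period $T$ satisfies $\|f'\|_\infty\le T^2\|f'''\|_\infty$. By \eqref{hat},
\[
\sqrt{nd}\,\|\p_\theta\E\hat\cR\|_{C^k}\le C\sqrt{nd}\;n^{-2}\,\|\E\cR\|_{C^m}\le C/n .
\]
Together with \eqref{fluct}, this shows that $\sqrt{nd}\,\p_\theta\hat F-\p_\theta\hat Z_n\to0$ in $C^k$ in probability.

\smallskip
\emph{Step 4: the eigenvalues.} We may assume that the graph is admissible and satisfies \eqref{degrees}, so that $M=A-\lambda^n+\Delta$. Let $v^1,v^2\in\R^n$ be the samples of $\sqrt2\cos2\pi k_0x$ and $\sqrt2\sin2\pi k_0x$. They form an orthonormal basis of the range of $\Pi$. For $v\in\{v^1,v^2\}$ put
\[
y=\Delta v,\qquad\tilde v=v+y/\lambda^n,\qquad\text{so that}\qquad M\tilde v=(A+\Delta)y/\lambda^n .
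\]
The entries $y_i=d^{-1}\sum_j(\eta_{ij}-p_{ij})(v_j-v_i)$ and $h_i$ are sums of independent centered terms, and $\E y_i^4+\E h_i^4\le Cd^{-2}$. By \eqref{Bn}, $\E(Ay)_i^2\le C/(nd)\le Cd^{-2}$. Thus $\|y\|_2=O_\P(d^{-1/2})$, and
\[
|\lambda^n|\,\|M\tilde v\|_2\le\|Ay\|_2+\|H\|_{2\to2}\|y\|_2+\|h\|_4\|y\|_4=O_\P(1/d).
\]
The vectors $\tilde v^1,\tilde v^2$ are asymptotically orthonormal. By the min-max principle for $M^2$, the matrix $M$ has two eigenvalues of size $O_\P(1/d)$. By \eqref{gap} it has no others in $(-3b,3b)$.

Let $P$ be the spectral projection for these two eigenvalues. Then $\|(I-P)\tilde v\|_2\le\|M\tilde v\|_2/(3b)=O_\P(1/d)$. Computing the trace of $MP$ in the asymptotically orthonormal basis $P\tilde v^1,P\tilde v^2$, we obtain
\[
2\mu=\sum_v\langle\tilde v,M\tilde v\rangle+o_\P(1/d)
=\sum_v\Big(\langle v,\Delta v\rangle+\frac{\|y\|_2^2}{\lambda^n}\Big)+o_\P(1/d).
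\]
The first term satisfies $d\langle v,\Delta v\rangle=\sqrt{\alpha_n}\,\cB_n(v,v)$. For the second,
\[
\E\,d\|y\|_2^2=\frac1{n^2}\sum_{i,j}a_{ij}(1-\alpha_na_{ij})(v_i-v_j)^2\to4\int_\T\sigma\sin^2t\,dx .
\]
For $i\ne j$, the sums $y_i$ and $y_j$ share only the variable $\eta_{ij}$, and conditioning on it gives $|\Cov(y_i^2,y_j^2)|\le C\alpha_nd^{-4}$. So $\Var(d\|y\|_2^2)\le C/n+C\alpha_nd^{-2}\to0$. Comparing with \eqref{zeta}, we find $d\mu\Rightarrow\zeta$. By Step~1, this convergence holds jointly with that of $Z_n$, and the lemma is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFWZ20} E.~Abbe, J.~Fan, K.~Wang, and Y.~Zhong, \emph{Entrywise eigenvector analysis of random matrices with low expected rank}, Ann. Statist. \textbf{48} (2020), 1452--1474.

\bibitem{AM06} A.~Ambrosetti and A.~Malchiodi, \emph{Perturbation methods and semilinear elliptic problems on $\R^n$}, Birkh\"auser, 2006.

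\bibitem{AW09} J.-M.~Aza\"is and M.~Wschebor, \emph{Level sets and extrema of random processes and fields}, Wiley, 2009.

\bibitem{Beiran21} M.~Beiran, A.~Dubreuil, A.~Valente, F.~Mastrogiuseppe, and S.~Ostojic, \emph{Shaping dynamics with multiple populations in low-rank recurrent networks}, Neural Comput. \textbf{33} (2021); arXiv:2007.02062.

\bibitem{BLM13} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem{BH23} J.~Bramburger and M.~Holzer, \emph{Pattern formation in random networks using graphons}, SIAM J. Math. Anal. \textbf{55} (2023), 2150--2185.

\bibitem{BH25} J.~Bramburger and M.~Holzer, \emph{Capturing the critical coupling of large random Kuramoto networks with graphons}, arXiv:2503.01589.

\bibitem{BHW24} J.~J.~Bramburger, M.~Holzer, and J.~Williams, \emph{Persistence of steady-states for dynamical systems on large networks}, arXiv:2402.09276.

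\bibitem{DZ98} A.~Dembo and O.~Zeitouni, \emph{Large deviations techniques and applications}, 2nd ed., Springer, 1998.

\bibitem{LR15} J.~Lei and A.~Rinaldo, \emph{Consistency of spectral clustering in stochastic block models}, Ann. Statist. \textbf{43} (2015), 215--237.

\bibitem{Med19} G.~S.~Medvedev, \emph{The continuum limit of the Kuramoto model on sparse random graphs}, Commun. Math. Sci. \textbf{17} (2019), 883--898.

\bibitem{MP24} G.~S.~Medvedev and D.~E.~Pelinovsky, \emph{Turing bifurcation in the Swift--Hohenberg equation on deterministic and random graphs}, J. Nonlinear Sci. \textbf{34} (2024), article 88. Statement numbers refer to arXiv:2312.10207.

\bibitem{NM10} H.~Nakao and A.~S.~Mikhailov, \emph{Turing patterns in network-organized activator--inhibitor systems}, Nature Phys. \textbf{6} (2010), 544--550.

\bibitem{Rab86} P.~H.~Rabinowitz, \emph{Minimax methods in critical point theory with applications to differential equations}, CBMS Regional Conference Series in Mathematics 65, Amer. Math. Soc., 1986.

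\end{thebibliography}

\end{document}
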